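\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\om}{\Omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Directional maximal functions]{A short proof of sharp $L^2$-bounds for directional maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jongchon Kim's sharp $L^2$-bounds for maximal averages and maximal singular integrals along equidistributed directions in $\R^n$. One argument treats both operators, using only Plancherel's theorem and the one-dimensional Hardy--Littlewood maximal theorem. We also reprove Kim's almost-orthogonality principles and remove a logarithmic term from the one for singular integrals.
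\end{abstract}

\maketitle

\section{Introduction}
We study two maximal functions attached to a finite set of directions $\om\subset\Sp^{n-1}$. The first is
\[ M_\om f=\sup_{v\in\om}M_vf,\qquad M_vf(x)=\sup_{h>0}\frac1{2h}\int_{-h}^h|f(x-tv)|\,dt. \]
To define the second, fix $m\in C^\infty(\R\setminus\{0\})$ with $|m^{(\alpha)}(t)|\le C_\alpha|t|^{-\alpha}$ for every $\alpha\ge0$, and put
\[ T_\om f=\sup_{v\in\om}|T_vf|,\qquad \wh{T_vf}(\xi)=m(v\cdot\xi)\wh f(\xi). \]
The choice $m(t)=-i\sgn t$ gives the maximal directional Hilbert transform $H_\om$.

Our aim is a simple proof of the following theorem of Jongchon Kim \cite[Theorem 1.1]{Kim}. Call $\om$ \emph{equidistributed} if it is a maximal $\delta$-separated subset of $\Sp^{n-1}$ for some $0<\delta<1$; then $\#\om\sim\delta^{-(n-1)}$. We write $\norm{\cdot}_{L^2}$ for operator norms on $L^2(\R^n)$ and $\norm{\cdot}_2$ for norms of functions. Implicit constants may depend on $n$ and $m$.

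\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0<\delta<1$. If $\om\subset\Sp^{n-1}$ is $\delta$-separated, then
\[ \norm{M_\om}_{L^2}+\norm{T_\om}_{L^2}\les\delta^{-\frac{n-2}{2}}. \]
In particular, both norms are $\les(\#\om)^{\frac{n-2}{2(n-1)}}$ when $\om$ is equidistributed.
\end{theorem}

The bound is attained by $M_\om$ and $H_\om$ for equidistributed $\om$; see \cite{Kim}.

In $\R^2$ the sharp bound is $\log\#\om$. For $M_\om$ it is due to Str\"omberg \cite{Str} for equidistributed sets and to Katz \cite{Katz} for arbitrary ones, and Alfonseca, Soria and Vargas \cite{ASV} approached Katz's theorem through almost-orthogonality. For $T_\om$ it is due to Demeter \cite{Dem0}.

In higher dimensions, the bound of Theorem \ref{thm:main} for $H_\om$ goes back to Joonil Kim \cite{JKim}. For arbitrary sets, the same power of $\#\om$ is known up to small losses for single-scale averages \cite{Dem,DPavg} and for $H_\om$ \cite{KP}. Di Plinio and Parissis \cite{DPcurves} recently obtained it for $M_\om$ and $T_\om$ in $\R^3$, up to a power of $\log\#\om$. Their survey \cite{DPsurvey} describes the field.

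The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Kim}. It is an induction based on two almost-orthogonality principles. The principle for $M_\om$ is proved by comparison with Nikodym maximal functions. The one for $T_\om$ relies on the Chang--Wilson--Wolff inequality, a Littlewood--Paley decomposition, kernel estimates and the strong maximal function.

Our proof, which is all of Section \ref{sec:main}, needs none of these tools and uses only one derivative of $m$. We compare each direction with a single neighbor in a set twice as sparse. Since only two directions are involved, Plancherel's theorem estimates the difference. The supremum over lengths in $M_\om$ causes no extra work, because the dyadic dilates of the Poisson multiplier satisfy the first-order Mikhlin condition even after summation.

Several of the ingredients are borrowed. The scheme is the classical chaining argument, as in the Rademacher--Menshov theorem. It was applied to $H_\om$ in \cite{JKim} and \cite[Section 2]{KP}, where the difference of two multipliers vanishes outside a cone. The decay that replaces this vanishing for general $m$, and the count of directions near a great sphere, both appear in \cite{Kim}. Controlling a supremum over lengths by a square function away from a cone around $v^\perp$ is an idea of Nagel, Stein and Wainger \cite{NSW}; Wainger \cite{Wa} applied Fourier methods of this kind to equidistributed directions in the plane. Our contribution is to combine these ideas in one estimate for a pair of directions, Lemma \ref{lem:pair}, which makes the almost-orthogonality principles unnecessary.

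Those principles \cite[Theorem 1.2]{Kim} are of independent interest, so we prove them as well. Let $\{O_j\}$ be subsets of $\Sp^{n-1}$, of diameters $\delta_j\le1$, that cover $\om$. Choose $v_j\in O_j$, and set $\om_j=\om\cap O_j$ and $\cO=\{v_j\}$. Fix $0<c\le1$, on which constants may now depend, and define
\[ E_l=\sup_{w\in\Sp^{n-1}}\#\{j:|v_j\cdot w|\le(1+c)2^l\delta_j\},\qquad l\ge0. \]

\begin{theorem}\label{thm:ortho}
For $n\ge2$,
\begin{align}
\label{eqn:orthoM}
\norm{M_\om}_{L^2}&\les\norm{M_\cO}_{L^2}+\sqrt{E_0}\,\sup_j\norm{M_{\om_j}}_{L^2},\\
\label{eqn:orthoT}
\norm{T_\om}_{L^2}&\le\norm{T_\cO}_{L^2}+2\sqrt{E_0}\,\sup_j\norm{T_{\om_j}}_{L^2}+C\Big(\sum_{l\ge1}4^{-l}E_l\Big)^{1/2}.
\end{align}
\end{theorem}

In \cite{Kim}, \eqref{eqn:orthoM} is stated for smooth averages, which give comparable norms. Since $\norm{T_{\om_j}}_{L^2}\ge\norm{m}_\infty$ for nonempty $\om_j$, \eqref{eqn:orthoT} implies
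\[ \norm{T_\om}_{L^2}\le\norm{T_\cO}_{L^2}+C\sup_j\norm{T_{\om_j}}_{L^2}\sum_{l\ge0}2^{-l}\sqrt{E_l}. \]
This is Kim's inequality, except that his has $\norm{T_{\om_j}}_{L^2}+\sqrt{\log\#\om_j}$ in place of $\norm{T_{\om_j}}_{L^2}$. The logarithm disappears because we replace the Chang--Wilson--Wolff inequality by Sobolev embedding in the direction variable, a standard device for maximal functions (see \cite[Chapter XI]{Stein}). For \eqref{eqn:orthoM} we claim no new idea. Our proof condenses Kim's, which builds on \cite{Alf,DM}; see also \cite{DPsub}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first write both operators in the same form. Given multipliers $m_k$ on $\R$, $k\in\Z$, and a finite set $V\subset\Sp^{n-1}$, define for $f\in L^2(\R^n)$
\[ \wh{S_{v,k}f}(\xi)=m_k(v\cdot\xi)\wh f(\xi),\qquad S_Vf=\sup_{v\in V}\sup_k|S_{v,k}f|. \]
For $T_\om$, take $m_0=m$ and $m_k=0$ for $k\ne0$, so that $T_\om=S_\om$. For $M_\om$, take $m_k(t)=e^{-2^k|t|}$. Then
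\[ S_{v,k}f(x)=\frac1\pi\int_\R f(x-tv)\frac{2^k}{4^k+t^2}\,dt, \]
so $M_vf\sim\sup_kS_{v,k}|f|$. Thus in either case it suffices to bound $S_\om$.

Both families satisfy, uniformly in $v\in\Sp^{n-1}$ and $t\ne0$,
\begin{equation}\label{eqn:hyp}
\big\|\sup_k|S_{v,k}f|\big\|_2\les\norm{f}_2
\qquad\text{and}\qquad
\sum_k|m_k'(t)|\les\frac1{|t|}.
\end{equation}
For the first family this is immediate. For the second, apply the Hardy--Littlewood maximal theorem on lines parallel to $v$, and note that $\sum_k2^k|t|e^{-2^k|t|}\les1$. We use nothing about the $m_k$ beyond \eqref{eqn:hyp}.

\begin{lem}\label{lem:pair}
Let $u,v\in\Sp^{n-1}$ and $r>0$ with $|u-v|\le2r$. Then $D_{v,u}f=\sup_k|S_{v,k}f-S_{u,k}f|$ satisfies
\[ \norm{D_{v,u}f}_2^2\les\int\min\Big(1,\frac{r|\xi|}{|v\cdot\xi|}\Big)^2|\wh f(\xi)|^2\,d\xi. \]
\end{lem}
\begin{proof}
Let $W=\{\xi:|v\cdot\xi|\le4r|\xi|\}$, and write $f=g+b$ with $\wh g=\ind_W\wh f$. The first bound in \eqref{eqn:hyp} gives $\norm{D_{v,u}g}_2\les\norm{g}_2$. This suffices for $g$, since the minimum is at least $1/4$ on $W$.

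If $\xi\notin W$, the interval between $u\cdot\xi$ and $v\cdot\xi$ has length at most $2r|\xi|$, and $|t|\ge|v\cdot\xi|/2$ on it. Integrating the second bound in \eqref{eqn:hyp} over this interval gives
\[ \sum_k|m_k(v\cdot\xi)-m_k(u\cdot\xi)|\les\frac{r|\xi|}{|v\cdot\xi|}. \]
Hence, by Plancherel's theorem,
\[ \norm{D_{v,u}b}_2^2\le\sum_k\norm{S_{v,k}b-S_{u,k}b}_2^2\les\int_{\R^n\setminus W}\Big(\frac{r|\xi|}{|v\cdot\xi|}\Big)^2|\wh f(\xi)|^2\,d\xi. \qedhere \]
\end{proof}

\begin{lem}\label{lem:count}
If $V\subset\Sp^{n-1}$ is $r$-separated, $0<r\le1$, and $w\in\Sp^{n-1}$, then
\[ \sum_{v\in V}\min\Big(1,\frac{r}{|v\cdot w|}\Big)^2\les r^{2-n}. \]
\end{lem}
\begin{proof}
Let $l\ge0$, and consider the $v\in V$ with $|v\cdot w|\le2^lr$. The open caps of radius $r/2$ centered at these points are disjoint and have area $\sim r^{n-1}$. They lie in the zone $\{u\in\Sp^{n-1}:|u\cdot w|\le2^{l+1}r\}$, which has area $\les2^lr$. So there are $\les2^lr^{2-n}$ such points, and the sum is $\les\sum_{l\ge0}4^{-l}2^lr^{2-n}$.
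\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be $r$-separated, $r<1$, and let $V'$ be a maximal $2r$-separated subset of $V$. For each $v\in V$ choose $v'\in V'$ with $|v-v'|\le2r$. Then
\[ S_Vf\le S_{V'}f+\Big(\sum_{v\in V}|D_{v,v'}f|^2\Big)^{1/2}. \]
Lemma \ref{lem:pair}, followed by Lemma \ref{lem:count} with $w=\xi/|\xi|$, gives $\sum_{v}\norm{D_{v,v'}f}_2^2\les r^{2-n}\norm{f}_2^2$. Therefore
\[ \norm{S_V}_{L^2}\le\norm{S_{V'}}_{L^2}+Cr^{-\frac{n-2}2}. \]
Start from $V=\om$ and apply this with $r=\delta,2\delta,4\delta,\dots$ until the remaining set is $1$-separated. That set has $O(1)$ elements, so its operator has norm $O(1)$ by \eqref{eqn:hyp}. As $n\ge3$,
\[ \norm{S_\om}_{L^2}\les1+\sum_{j\ge0:\,2^j\delta<1}(2^j\delta)^{-\frac{n-2}2}\les\delta^{-\frac{n-2}2}. \qedhere \]
\end{proof}

For $n=2$ the same proof gives the bound $\log(2/\delta)$, and so recovers the results of \cite{Str,Dem0} for equidistributed sets.

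\section{Almost-orthogonality for $M_\om$: Proof of \eqref{eqn:orthoM}}\label{sec:M}
In this section and the next, $f$ is a Schwartz function. We ignore the indices $j$ for which $\om_j\subset\{v_j\}$, since they are accounted for by $\cO$. Thus $\delta_j>0$ and $\om_j\ne\emptyset$. Set
\[ W_j=\{\xi:|v_j\cdot\xi|\le(1+c)\delta_j|\xi|\},\qquad \wh{g_j}=\ind_{W_j}\wh f. \]
Each $\xi\ne0$ lies in at most $E_0$ of the cones $W_j$, so
\begin{equation}\label{eqn:overlap}
\sum_j\norm{g_j}_2^2\le E_0\norm{f}_2^2.
\end{equation}

Choose a Schwartz function $\phi\ge\ind_{[-1,1]}$ on $\R$ with $\wh\phi$ supported in $[-1,1]$, and let
\[ A_{v,h}f(x)=\int_\R f(x-htv)\phi(t)\,dt. \]
Then $M_vf\sim\sup_{h>0}A_{v,h}|f|$. Choose also a Schwartz function $p$ on $\R^n$ with $\wh p=1$ on the unit ball, and let $P_s$ be convolution with $s^{-n}p(\cdot/s)$. Since $|p(z-y)|\les(1+|y|)^{n+1}(1+|z|)^{-n-1}$, we have the familiar bound
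\begin{equation}\label{eqn:shift}
|P_sf(x-y)|\les(1+|y|/s)^{n+1}M_{HL}f(x),
\end{equation}
where $M_{HL}$ is the Hardy--Littlewood maximal operator on $\R^n$.

We may assume $f\ge0$. Let $v\in\om_j$, $h>0$ and $s=ch\delta_j$. Where the multiplier $\wh\phi(hv\cdot\xi)(1-\wh p(s\xi))$ is nonzero, we have $|v\cdot\xi|\le1/h\le c\delta_j|\xi|$, and hence $\xi\in W_j$. Consequently
\[ A_{v,h}f=A_{v,h}P_sf+A_{v,h}(I-P_s)g_j. \]
The function $g_j$ is continuous, so $|(I-P_s)g_j|\les M_{HL}g_j$ everywhere, and the second term is $O(M_vM_{HL}g_j)$. For the first term, apply \eqref{eqn:shift} at the point $x-htv_j$ with $y=ht(v-v_j)$. As $|y|/s\le|t|/c$,
\[ |A_{v,h}P_sf(x)|\les\int_\R M_{HL}f(x-htv_j)(1+|t|)^{n+1}\phi(t)\,dt\les M_{v_j}M_{HL}f(x). \]
Taking suprema over $h$, $v$ and $j$, we obtain
\[ M_\om f\les M_\cO M_{HL}f+\Big(\sum_j|M_{\om_j}M_{HL}g_j|^2\Big)^{1/2}. \]
Now \eqref{eqn:orthoM} follows from \eqref{eqn:overlap} and the $L^2$-boundedness of $M_{HL}$.

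\section{Almost-orthogonality for $T_\om$: Proof of \eqref{eqn:orthoT}}\label{sec:T}
The definition of $T_v$ makes sense for $v$ off the sphere. Let $B$ be the closed unit ball of $\R^n$, and put
\[ F_j(x,z)=(T_{v_j+\delta_jz}-T_{v_j})(f-g_j)(x),\qquad z\in B. \]
Every $v\in\om_j$ has the form $v_j+\delta_jz$ with $z\in B$, and then
\begin{equation}\label{eqn:dec}
T_vf=T_{v_j}f+T_vg_j-T_{v_j}g_j+F_j(\cdot,z).
\end{equation}

\begin{lem}\label{lem:sob}
Let $\rho_j(\xi)=\delta_j|\xi|/|v_j\cdot\xi|$ for $\xi\notin W_j$, and $\rho_j=0$ on $W_j$. Then
\[ \int\sup_{z\in B}|F_j(x,z)|^2\,dx\les\int\rho_j(\xi)^2|\wh f(\xi)|^2\,d\xi. \]
\end{lem}
\begin{proof}
Let $\mu(z,\xi)=m((v_j+\delta_jz)\cdot\xi)-m(v_j\cdot\xi)$. For $\xi\notin W_j$ and $z\in B$ we have $\rho_j(\xi)<1$ and $|(v_j+\delta_jz)\cdot\xi|\ge\frac c{1+c}|v_j\cdot\xi|$. By the chain rule,
\[ |\partial_z^\alpha\mu(z,\xi)|\les\rho_j(\xi)^{|\alpha|}\le\rho_j(\xi),\qquad1\le|\alpha|\le n. \]
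Since $\mu(0,\xi)=0$, it follows that $|\mu(z,\xi)|\les\rho_j(\xi)$ as well. As $\wh f\in L^1$, we may differentiate under the Fourier integral, so $F_j(x,\cdot)\in C^n(B)$. The Sobolev embedding $H^n(B)\subset L^\infty(B)$ gives
\[ \sup_{z\in B}|F_j(x,z)|^2\les\sum_{|\alpha|\le n}\int_B|\partial_z^\alpha F_j(x,z)|^2\,dz. \]
Integrate in $x$ and apply Plancherel's theorem for each fixed $z$.
\end{proof}

Fix $\xi\ne0$. If $\xi\notin W_j$, the least $l\ge0$ with $|v_j\cdot\xi|\le(1+c)2^l\delta_j|\xi|$ is positive, and $\rho_j(\xi)\le2^{1-l}$. Each value of $l$ arises from at most $E_l$ indices $j$, so
\begin{equation}\label{eqn:rho}
\sum_j\rho_j(\xi)^2\le4\sum_{l\ge1}4^{-l}E_l.
\end{equation}
By \eqref{eqn:dec},
\[ T_\om f\le T_\cO f+\Big(\sum_j\big(T_{\om_j}g_j+|T_{v_j}g_j|\big)^2\Big)^{1/2}+\Big(\sum_j\sup_{z\in B}|F_j(\cdot,z)|^2\Big)^{1/2}. \]
Take $L^2$-norms. For the middle term use \eqref{eqn:overlap} and $\norm{T_{v_j}}_{L^2}=\norm{m}_\infty\le\norm{T_{\om_j}}_{L^2}$. For the last use Lemma \ref{lem:sob} and \eqref{eqn:rho}. This proves \eqref{eqn:orthoT} and completes the proof of Theorem \ref{thm:ortho}.

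\end{document}
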